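\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\gr}{gr}

\title[Flag-Variety Weighing Matrices]{Flag-Variety Weighing Matrices - arbitrary length, real entries and automorphism lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldberger and Dula constructed weighing matrices over the $n$th roots of unity, supported on the opposite pairs of flags of length $r$ in $\FF_q^d$, provided that $n\mid q-1$ and $n\ge r$. We remove the condition $n\ge r$, and show that such matrices exist for all types of flags exactly when there is a conference matrix of order $q+1$ over the $n$th roots of unity. The condition $n\ge r$ turns out to be the precise obstruction to lifting the linear group. We then determine, for odd and even $q$, when a real weighing matrix with the Flag-Variety parameters exists, except for the projective $3$-spaces over fields of order $4^j$. The method also gives a real weighing matrix of weight $w=4^m$ in every order $N\ge w+10w^{2/3}$.
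\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_n$ denote the group of complex $n$th roots of unity. An $N\times N$ matrix $A$ with entries in $\{0\}\cup\mu_n$ and with $AA^*=wI$ is a \emph{generalized weighing matrix} of order $N$ and weight $w$, or a $GW(N,w;n)$. For $n=2$ it is a real \emph{weighing matrix} $W(N,w)$, and for $N=w+1$ it is a \emph{conference matrix}. The basic problem is to decide which parameters occur. We refer to \cite{Seb} for background.

Finite geometry supplies several infinite families, beginning with the conference matrices of Paley \cite{Pal} and the Projective-Space matrices of Berman \cite{Ber}. Goldberger and Dula \cite[Theorems 6.9 and 6.13]{GD} extended these to Grassmannians and Flag Varieties. Let $q$ be a prime power, let $\cP=(d_1,\dots,d_r)$ be an ordered partition of $d$ with $r\ge2$ positive parts, and put
\begin{equation}\label{par}
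N=\genfrac{[}{]}{0pt}{}{d}{d_1,\dots,d_r}_q,\qquad w=q^D,\qquad D=\sum_{i<j}d_id_j .
\end{equation}
They proved that if $n\mid q-1$ and $n\ge r$, then there is a $GW(N,w;n)$ supported on the opposite pairs of flags of type $\cP$, and that $GL_d(\FF_q)$ lifts to automorphisms of it. We call any $GW(N,w;n)$ with this support a \emph{flag matrix}. Their theorem gives a real matrix only when $q$ is odd and $r=2$.

More is known in special cases. Kharaghani, Pender and Suda \cite{KPS} build the Projective-Space matrices recursively from a seed matrix. Projective spaces of even dimension carry real circulant flag matrices for every $q$ \cite{WW,ADJP}. The recent census of Egan, \'O Cath\'ain and \v Svob \cite{EOS} contains a real $W(35,16)$ on the lines of the projective $3$-space over $\FF_2$. For even $q$ the order $N$ is odd, and odd orders close to the weight are hard to reach. For a fixed square weight all sufficiently large orders occur (see \cite{Seb,Gh}), and the weaving method of Craigen \cite{Cr} is a general tool for lowering the threshold.

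In this work we first remove the restriction on $r$. We prove that \emph{flag matrices over $\mu_n$ exist for all types over $\FF_q$ if and only if a $GW(q+1,q;n)$ exists} (Theorem \ref{thm:flag}). In particular they exist whenever $\gcd(n,q-1)>1$, and there are real flag matrices of every type for every odd $q$. The symmetry cannot be kept. For $d\ge3$ and $n$ prime to $q$, \emph{there is a flag matrix to which $SL_d(\FF_q)$ lifts if and only if $\gcd(n,q-1)\ge r$} (Theorem \ref{thm:lift}).

We then ask for which $q$ and $\cP$ there is a real $W(N,w)$ with the parameters \eqref{par}, with any support. The evident necessary condition is that \emph{$q$ is odd, or $w$ is a square and $d\ge3$}. We prove that it is sufficient, with one family of possible exceptions (Theorem \ref{thm:real}). The family that we have not decided is $W(q^3+q^2+q+1,q^3)$ with $q$ a power of $4$.

For even $q$ we use weaving, together with a three-step extension of it. This extension gives a result that does not involve flags: \emph{if $w$ is a power of $4$, then a $W(N,w)$ exists for every $N\ge w+10w^{2/3}$} (Theorem \ref{thm:all}). Ordinary weaving gives the exponent $3/4$ (Proposition \ref{prop:two}), and we know of no earlier bound with a smaller exponent. The exponent cannot go below $1/2$, since an odd order $N>1$ must satisfy $N\ge w+\sqrt w+1$ \cite{Seb}.

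The paper is organized as follows. Section 2 decomposes the opposition relation into Grassmannian steps. Section 3 constructs flag matrices from a conference matrix, and Section 4 treats the lifting of automorphisms. Section 5, which can be read independently, constructs real matrices whose weight is a power of $4$. Section 6 applies them to the parameters \eqref{par} and states what remains open.

\section{Opposite flags}

\subsection{Notation}
Throughout, $F=\FF_q$ has characteristic $p$, $V=F^d$, and $[k]=(q^k-1)/(q-1)$. We write $J$ for an all-ones matrix and $\mathbf j$ for an all-ones row vector. The top exterior power of a vector space $U$ is denoted by $\det U$. Two matrices are \emph{diagonally equivalent} if one is obtained from the other by multiplying rows and columns by elements of $\mu_n$.

For an ordering $\sigma$ of the labels $1,\dots,r$, let $X_\sigma$ be the set of flags
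\[
x:\quad 0=x_0\subset x_1\subset\dots\subset x_r=V,\qquad \dim x_i/x_{i-1}=d_{\sigma(i)} .
\]
The quotient $x_i/x_{i-1}$ carries the label $j=\sigma(i)$ and is denoted by $\gr_jx$. Let $\iota$ be the increasing ordering and $\omega$ the decreasing one, and put $X=X_\iota$ and $Y=X_\omega$. Both sets have $N$ elements.

\begin{defn}
Flags $x\in X$ and $y\in Y$ are \emph{opposite} if $x_i\oplus y_{r-i}=V$ for all $i$. Let $\cO\subset X\times Y$ be the set of opposite pairs. A \emph{flag matrix} of type $\cP$ over $\mu_n$ is a $GW(N,w;n)$, indexed by $X\times Y$, whose support is $\cO$.
\end{defn}

In \cite{GD} the columns are indexed by flags of type $\cP$ with the dual action. Taking orthogonal complements identifies the support used there with $\cO$.

\subsection{Routes and chains}
A \emph{splitting} is a decomposition $V=E_1\oplus\dots\oplus E_r$ with $\dim E_j=d_j$. Its partial sums in the order $\sigma$ form a flag $E_\sigma\in X_\sigma$. The map $E\mapsto(E_\iota,E_\omega)$ is a bijection from splittings onto $\cO$, with inverse given by $E_j=x_j\cap y_{r+1-j}$.

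A \emph{route} is a sequence of orderings $\iota=\sigma_0,\sigma_1,\dots,\sigma_\ell=\omega$ in which each step exchanges two neighbouring labels, and each pair of labels is exchanged exactly once. Suppose that step $t$ exchanges the labels $j,k$ in positions $i,i+1$. We say that $x\in X_{\sigma_{t-1}}$ and $x'\in X_{\sigma_t}$ are \emph{linked} if they differ only in their $i$th members and
\[
x_i/x_{i-1}\ \oplus\ x'_i/x_{i-1}\ =\ x_{i+1}/x_{i-1}.
\]
Each flag on either side is linked to $q^{d_jd_k}$ flags on the other side. A \emph{chain} is a sequence of flags, one from each $X_{\sigma_t}$, in which consecutive flags are linked.

\begin{lem}\label{lem:chain}
For any route, the chains are exactly the sequences $(E_{\sigma_t})_t$ coming from splittings. Hence $x\in X$ and $y\in Y$ are joined by exactly one chain if they are opposite, and by none otherwise.
\end{lem}

\begin{proof}
Every splitting gives a chain, and is recovered from the two ends of that chain. The number of chains starting at a given $x$ is $\prod_{j<k}q^{d_jd_k}=w$. A splitting with $E_\iota=x$ is a choice of a complement to $x_{j-1}$ in $x_j$ for each $j$. The number of these is $\prod_jq^{d_j(d_1+\dots+d_{j-1})}=w$ as well.
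\end{proof}

\section{Flag matrices from a conference matrix}

\subsection{Grassmannians}
Suppose that a $GW(q+1,q;n)$ exists. After permuting and rescaling rows and columns, it has zero diagonal and the form $\left[\begin{smallmatrix}0&\mathbf j\\ \mathbf j^T&C\end{smallmatrix}\right]$. We index the \emph{core} $C$ by $F\times F$. It vanishes exactly on the diagonal, and
\begin{equation}\label{core}
C\mathbf j^T=0,\qquad CC^*=qI-J .
\end{equation}
By a \emph{$(k,l)$-matrix} on a space of dimension $k+l$ we mean a flag matrix of type $(k,l)$ over $\mu_n$. Its rows are the $k$-subspaces, its columns are the $l$-subspaces, and its support consists of the complementary pairs. For $kl=0$ we take the $1\times1$ matrix $(1)$. The following recursion extends that of \cite{KPS}, which corresponds to $k=1$.

\begin{prop}\label{prop:grass}
If a $GW(q+1,q;n)$ exists, then a $(k,l)$-matrix exists for all $k,l\ge0$.
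\end{prop}

\begin{proof}
We use induction on $k+l$, and may assume that $k,l\ge1$. Write the space as $\bar V\oplus\langle e\rangle$. A $k$-subspace is either $U'\oplus\langle e\rangle$ with $U'\subset\bar V$ of dimension $k-1$, or the graph $(U,\phi)$ of a linear form $\phi$ on a $k$-subspace $U\subset\bar V$. In the same way an $l$-subspace is $Z'\oplus\langle e\rangle$ or $(Z,\psi)$. The complementary pairs are:
\begin{itemize}
\item $U'\oplus\langle e\rangle$ and $(Z,\psi)$, where $U'\oplus Z=\bar V$;
\item $(U,\phi)$ and $Z'\oplus\langle e\rangle$, where $U\oplus Z'=\bar V$;
\item $(U,\phi)$ and $(Z,\psi)$, where $U\cap Z$ is a line on which $\phi\ne\psi$.
\end{itemize}
Choose a $(k-1,l)$-matrix $M'$ and a $(k,l-1)$-matrix $M''$ on $\bar V$. For each line $L\subset\bar V$ choose a generator $v_L$ and a $(k-1,l-1)$-matrix $M_L$ on $\bar V/L$. Define $M$ to be zero when both subspaces contain $e$, and otherwise put
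\begin{align*}
M\big(U'\oplus\langle e\rangle,(Z,\psi)\big)&=M'(U',Z),\\
M\big((U,\phi),Z'\oplus\langle e\rangle\big)&=M''(U,Z'),\\
M\big((U,\phi),(Z,\psi)\big)&=\sum_{L\subset U\cap Z}M_L(U/L,Z/L)\,C\big(\phi(v_L),\psi(v_L)\big).
\end{align*}
The factor $M_L(U/L,Z/L)$ is nonzero only when $U\cap Z=L$. So $M$ has the required support, and its nonzero entries lie in $\mu_n$.

The rows containing $e$ have Gram matrix $q^lM'M'^*=q^{kl}I$. They are orthogonal to each row $(U,\phi)$, because for fixed $Z$ and $L\subset Z$ the sum of $C(\phi(v_L),\psi(v_L))$ over $\psi$ vanishes by \eqref{core}.

Now take two rows $(U,\phi)$ and $(U_1,\phi_1)$. The columns containing $e$ contribute $q^{k(l-1)}\delta_{U,U_1}$ to their inner product. The other columns contribute the sum, over lines $L\subset U$, $L_1\subset U_1$ and subspaces $Z\supset L+L_1$, of
\[
M_L(U/L,Z/L)\,\overline{M_{L_1}(U_1/L_1,Z/L_1)}\ \sum_\psi C\big(\phi(v_L),\psi(v_L)\big)\,\overline{C\big(\phi_1(v_{L_1}),\psi(v_{L_1})\big)} .
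\]
If $L\ne L_1$, then $(\psi(v_L),\psi(v_{L_1}))$ is equidistributed in $F^2$, and the sum over $\psi$ vanishes. If $L=L_1$, that sum equals $q^{l-1}(q\varepsilon_L-1)$, where $\varepsilon_L$ is $1$ if $\phi$ and $\phi_1$ agree on $L$ and is $0$ otherwise. The sum over $Z$ then gives the factor $q^{(k-1)(l-1)}\delta_{U,U_1}$. So the inner product is zero for $U\neq U_1$, and for $U=U_1$ it is
\[
q^{k(l-1)}\Big(1+\sum_{L\subset U}(q\varepsilon_L-1)\Big).
\]
The bracket equals $1+(q-1)[k]=q^k$ if $\phi=\phi_1$, and $1+q[k-1]-[k]=0$ otherwise. Thus $MM^*=q^{kl}I$.
\end{proof}

\subsection{Flag Varieties}
We now multiply Grassmannian matrices along a route. This imitates the standard factorization of intertwining operators along reduced words (cf.\ \cite{HL}), but the factors need not commute with any group.

\begin{thm}\label{thm:flag}
For a prime power $q$ and an integer $n\ge2$ the following are equivalent:
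\begin{itemize}
\item[(i)] A $GW(q+1,q;n)$ exists.
\item[(ii)] For every $d$ and every type $\cP$ there is a flag matrix over $\mu_n$.
\end{itemize}
Both hold whenever $\gcd(n,q-1)>1$. In particular, for odd $q$ there are real flag matrices of all types.
\end{thm}

\begin{proof}
A flag matrix of type $(1,1)$ is a $GW(q+1,q;n)$, so (ii) implies (i). Assume (i) and fix a route. Suppose that step $t$ exchanges the labels $j,k$ in positions $i,i+1$. Group the flags of $X_{\sigma_{t-1}}$ and $X_{\sigma_t}$ according to their members other than the $i$th. Links occur only inside a group, where they form the complementarity relation between $d_j$-subspaces and $d_k$-subspaces of $x_{i+1}/x_{i-1}$.

Place a $(d_j,d_k)$-matrix from Proposition \ref{prop:grass} on each group. This gives a square matrix $S_t$ over $\{0\}\cup\mu_n$, supported on the linked pairs, with $S_tS_t^*=q^{d_jd_k}I$. Then $A=S_1\cdots S_\ell$ satisfies $AA^*=wI$. Each entry of $A$ is a sum of roots of unity indexed by chains. By Lemma \ref{lem:chain} it lies in $\mu_n$ on $\cO$ and vanishes elsewhere.

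Finally, if $n'=\gcd(n,q-1)>1$, then the Paley matrix $GW(q+1,q;n')$ \cite[Corollary 4.2]{GD} satisfies (i).
\end{proof}

\begin{rem}
A Gaussian multinomial coefficient is a product of Gaussian binomial coefficients. So when $\gcd(n,q-1)>1$, the bare parameters \eqref{par} can also be obtained from Kronecker products of the Grassmannian matrices of \cite{GD}. Theorem \ref{thm:flag} realizes them on the support $\cO$, starting from an arbitrary conference matrix.
\end{rem}

\section{Lifting the linear group}

We say that $g\in GL_d(F)$ \emph{lifts} to an $X\times Y$ matrix $A$ if $RAS^*=A$ for some monomial matrices $R,S$ over $\mu_n$ whose underlying permutations are those induced by $g$.

\subsection{The matrices $A_\chi$}
For every ordering $\sigma$, every $x\in X_\sigma$ and every label $j$, choose a nonzero vector $\nu_j(x)\in\det(\gr_jx)$. If $x=E_\sigma$ and $x'=E_{\sigma'}$, then $E_j$ maps isomorphically onto both $\gr_jx$ and $\gr_jx'$. Define $\delta_j(x,x')\in F^\times$ by requiring that the resulting isomorphism send $\nu_j(x)$ to $\delta_j(x,x')\nu_j(x')$. We use this for opposite pairs, where $E$ is unique, and for linked pairs, where the isomorphism is an identity or a natural projection (or its inverse) and does not depend on $E$.

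Given characters $\chi_1,\dots,\chi_r:F^\times\to\mu_n$, let $A_\chi$ be the matrix with support $\cO$ and entries
\[
A_\chi(x,y)=\prod_j\chi_j\big(\delta_j(x,y)\big).
\]
Changing the vectors $\nu_j$ changes $A_\chi$ by a diagonal equivalence. Hence all of $GL_d(F)$ lifts to $A_\chi$. Given a route, let $S_t$ be the matrix defined by the same formula on the linked pairs of step $t$. The $\delta_j$ are multiplicative along a chain, so Lemma \ref{lem:chain} gives
\begin{equation}\label{fact}
A_\chi=S_1\cdots S_\ell .
\end{equation}

\begin{prop}\label{prop:chi}
$A_\chi$ is a weighing matrix if and only if $\chi_1,\dots,\chi_r$ are distinct.
\end{prop}

\begin{proof}
Suppose that step $t$ exchanges the labels $j,k$, and that $\lambda=\chi_j/\chi_k\ne1$. We claim that $S_tS_t^*=q^{d_jd_k}I$; this is the Grassmannian case of \cite{GD}. A block of $S_t$ is indexed by subspaces $U,Z$ of $H=x_{i+1}/x_{i-1}$, of dimensions $d_j,d_k$. Fix nonzero vectors $\Omega\in\det H$, $u\in\det U$ and $z\in\det Z$. Normalize the vectors in $\det(H/U)$ and $\det(H/Z)$ by means of $\Omega$. Then $\delta_j=\delta_k^{-1}=(u\wedge z)/\Omega$. So, up to diagonal equivalence, the inner product of two rows $U\ne U_1$ is
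\[
\sum_Z\lambda\Big(\frac{u\wedge z}{u_1\wedge z}\Big),
\]
taken over their common complements. For any $\theta\in F^\times$ there is $g\in GL(H)$ that fixes $U_1$ pointwise and preserves $U$, with determinant $\theta$ on $U$. The substitution $Z\mapsto gZ$ multiplies the sum by $\lambda(\theta)^{-1}$, so the sum is zero. This proves the claim, and with \eqref{fact} it proves the `if' part.

Now suppose that the $\chi_j$ are not distinct. Divide the labels into classes on which $\chi_j$ is constant. Let $\tau$ be an ordering that lists the classes one after another, each in increasing order. Let $\tau'$ be obtained from $\tau$ by reversing each class. The sets of inverted pairs of $\iota,\tau,\tau',\omega$ form an increasing sequence, so there is a route through $\tau$ and $\tau'$. Its steps between $\tau$ and $\tau'$ exchange exactly the pairs lying in a common class. Let $w'>1$ be the product of $q^{d_jd_k}$ over these pairs, and let $B$ be the product of the corresponding matrices $S_t$. By the claim and \eqref{fact}, the equation $A_\chi A_\chi^*=wI$ would imply $BB^*=w'I$.

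A flag $x$ occurring between $\tau$ and $\tau'$ determines a coarser flag, with one quotient for each class $K$, and linked flags determine the same coarser flag. Choose the $\nu_j(x)$ so that, for each $K$, their wedge product over $j\in K$ in increasing order depends only on the coarser flag. Then $\prod_{j\in K}\delta_j=1$ on linked pairs, and the factors of $B$ become $\{0,1\}$-matrices. Hence $B\mathbf j^T=w'\mathbf j^T$. Since $w'>\sqrt{w'}$, this contradicts $BB^*=w'I$.
\end{proof}

\subsection{The exact condition for lifting}
We use the fact that for $d\ge3$ the group $SL_d(F)$ is perfect and its Schur multiplier is a $p$-group \cite{St}. Consequently, every central extension of it by a finite abelian group of order prime to $p$ splits.

\begin{thm}\label{thm:lift}
Let $d\ge3$ and let $n$ be prime to $q$. There is a flag matrix of type $\cP$ over $\mu_n$ to which every element of $SL_d(F)$ lifts if and only if $\gcd(n,q-1)\ge r$. Every such matrix is diagonally equivalent to some $A_\chi$ with distinct $\chi_j$.
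\end{thm}

\begin{proof}
There are $\gcd(n,q-1)$ characters $F^\times\to\mu_n$. By Proposition \ref{prop:chi} it suffices to show that a flag matrix $A$ to which $G=SL_d(F)$ lifts is diagonally equivalent to some $A_\chi$.

The group $G$ is transitive on $\cO$. Fix $(x,y)\in\cO$, and let $P$ and $P'$ be the stabilizers of $x$ and $y$. Together they contain all elementary transvections in a basis adapted to the splitting of $(x,y)$, so they generate $G$. Therefore the bipartite graph $\cO$ is connected, and the only diagonal automorphisms of $A$ are the pairs $(\zeta I,\zeta I)$. The triples $(g,R,S)$ as in the definition of lifting thus form a central extension of $G$ by $\mu_n$. It splits, so we may take $R$ and $S$ to be homomorphisms on $G$.

Let $a(g)$ be the $(gx,x)$ entry of $R(g)$, and let $b(g)$ be the $(gy,y)$ entry of $S(g)$. Then
\begin{equation}\label{dev}
A(gx,gy)=a(g)\,\overline{b(g)}\,A(x,y).
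\end{equation}
Moreover $a(gh)=a(g)a(h)$ for $h\in P$, and $b(gh)=b(g)b(h)$ for $h\in P'$. So $a|_P$ and $b|_{P'}$ are characters, and by \eqref{dev} they agree on $P\cap P'$.

The map $h\mapsto(\det h|_{\gr_jx})_j$ takes $P$, and already $P\cap P'$, onto the group $\{(t_j):\prod t_j=1\}\cong(F^\times)^{r-1}$. Its kernel is generated by transvections, which have order $p$ and are killed by $a$. The same holds for $P'$, $y$ and $b$. Hence there are characters $\chi_j:F^\times\to\mu_n$ with
\[
a(h)=\prod_j\chi_j(\det h|_{\gr_jx})^{-1}\ \ (h\in P),\qquad b(h)=\prod_j\chi_j(\det h|_{\gr_jy})^{-1}\ \ (h\in P').
\]
Write $g\nu_j(x)=\alpha_j(g)\nu_j(gx)$ and $g\nu_j(y)=\beta_j(g)\nu_j(gy)$. Then $\delta_j(gx,gy)=\delta_j(x,y)\beta_j(g)/\alpha_j(g)$. So $A_\chi$ satisfies \eqref{dev} with $a_0=\prod_j\chi_j(\alpha_j)^{-1}$ and $b_0=\prod_j\chi_j(\beta_j)^{-1}$ in place of $a$ and $b$. The ratio $a(g)/a_0(g)$ depends only on $gx$, and $b(g)/b_0(g)$ depends only on $gy$. Therefore $A$ is diagonally equivalent to $A_\chi$.
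\end{proof}

\begin{ex}
For $q=3$ and $\cP=(1,1,1)$, Theorem \ref{thm:flag} gives a real $W(52,27)$ supported on the opposite flags of the projective plane of order $3$. By Theorem \ref{thm:lift}, no real weighing matrix with this support is Cohomology-Developed, in the sense of \cite{GD}, with respect to $SL_3(\FF_3)$.
\end{ex}

\section{Weighing matrices whose weight is a power of 4}

\subsection{Ingredients}
For a power $a\ge4$ of $4$, put $\pi(a)=a+\sqrt a+1$. We use three known facts.
\begin{itemize}
\item[(G)] If $a\ge2$ is a power of $2$, then a $W(N,a)$ exists for every even $N\ge a$. Indeed, pad a Golay pair of length $a/2$ \cite{Gol} with zeros to length $N/2$, form the two circulants $A$ and $B$, and take $\left[\begin{smallmatrix}A&B\\-B^T&A^T\end{smallmatrix}\right]$.
\item[(P)] A $W(s^2+s+1,s^2)$ exists for every prime power $s$ \cite{WW}. In particular a $W(\pi(a),a)$ exists.
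\item[(GR)] (Gale--Ryser, see \cite{Ry}.) Two sequences $(u_i)$ and $(v_j)$ of nonnegative integers with equal sums are the row and column sums of a $\{0,1\}$-matrix if and only if, for every $k$, the sum of the $k$ largest $v_j$ is at most $\sum_i\min(k,u_i)$.
\end{itemize}
By (G), (P) and a direct sum,
\begin{equation}\label{sum}
\text{a $W(N,a)$ exists for every odd $N\ge a+\pi(a)$.}
\end{equation}

\subsection{Weaving in two steps}
The next statement is an application of Craigen's method \cite{Cr}. We include the proof because we need the exact threshold.

\begin{prop}\label{prop:two}
Let $4\le a\le b$ be powers of $4$. Then a $W(N,ab)$ exists for every odd $N\ge ab+b\sqrt a+\pi(b)$.
\end{prop}

\begin{proof}
Put $\alpha=\pi(a)$, $\beta=\pi(b)$ and $h=b/\sqrt a$. Note that $h$ is even and $h\ge\sqrt b$. Write
\[
N-\beta=(m-1)b+\rho,\qquad N-\alpha=(m'-1)a+\rho',
\]
with $0\le\rho<b$ and $0\le\rho'<a$. Both remainders are even. The bound on $N$ gives $m\ge\alpha$ and $m'\ge b+h+1\ge\beta$.

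Let $(u_i)$ be the sequence of length $m'$ consisting of one $\alpha$, of $\rho'/2$ terms $a+2$, and of terms $a$. Let $(v_j)$ be a sequence of length $m$ and sum $N$, consisting of one $\beta$ and of even numbers in $[b,b+h]$. It exists because $(m-1)h\ge b>\rho$.

We check (GR). For $k\le a$ the right side is $km'$, and every $v_j\le m'$. For $k\ge\alpha$ the right side is $N$. For $a<k<\alpha$ the right side is at least $N-(\alpha-k)-a/2$. The left side is then at most $N-(m-k)b\le N-(\alpha-k)b$, and this suffices because $b-1\ge a/2$. So there is a $\{0,1\}$-matrix $\Gamma$ with row sums $u_i$ and column sums $v_j$.

We index matrices by the $N$ positions of the ones of $\Gamma$. By (G) and (P) we can form $S=\bigoplus_iW(u_i,a)$, whose blocks are the rows of $\Gamma$, and $T=\bigoplus_jW(v_j,b)$, whose blocks are the columns of $\Gamma$. A row and a column share at most one position. So every entry of $ST$ has at most one nonzero term, and $ST$ is a $W(N,ab)$.
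\end{proof}

We will need the following special case:
\begin{equation}\label{2c}
\text{a $W(2c-1,c)$ exists for every power $c\ge4$ of $4$.}
\end{equation}
For $c=4$ this is (P). For $c\ge16$ take $a=4$ and $b=c/4$. The threshold is then $7c/4+\sqrt c/2+1\le2c-1$.

\subsection{Weaving in three steps}
We now use two odd-order matrices of large weight, one on the rows and one on the columns, and join them through a matrix of small weight.

\begin{defn}
A weighing matrix is \emph{separated}, with \emph{class sizes} $e_1,\dots,e_P$, if its rows and its columns can each be partitioned into classes of these sizes so that each of the $P^2$ blocks has at most one nonzero entry.
\end{defn}

\begin{lem}\label{lem:three}
Let $b,c\ge4$ be powers of $4$, and let $\alpha=\pi(bc)$. Suppose that there is a separated $W(L,c)$ whose class sizes are all at least $b-1$, exactly $\alpha$ of them being odd. Then a $W(L+2\alpha,b^2c)$ exists.
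\end{lem}

\begin{proof}
Let $\Lambda$ be the separated matrix, with rows and columns listed class by class. Let $\hat e_i\ge b$ be $e_i$ rounded up to an even number. By (G) we can form $B=\bigoplus_iW(\hat e_i,b)$, which has order $L+\alpha$. Let $B_0$ consist of one column of $B$ from each block with $e_i$ odd, and let $B_1$ consist of the other $L$ columns. Take a $W(\alpha,bc)$, say $S$, and put
\[
M=\begin{bmatrix}B_1\Lambda B_1^T&B_0S\\ SB_0^T&0\end{bmatrix}.
\]
An entry of $B_1\Lambda B_1^T$ involves only one block of $\Lambda$, and each row of $B_0$ has at most one nonzero entry. So the entries of $M$ lie in $\{0,\pm1\}$. We have
\[
B_1^TB_1=bI,\qquad B_0^TB_0=bI,\qquad B_1^TB_0=0,\qquad B_1B_1^T+B_0B_0^T=bI .
\]
Hence the diagonal blocks of $MM^T$ are $bc(B_1B_1^T+B_0B_0^T)=b^2cI$ and $bSS^T=b^2cI$, and the other two blocks vanish.
\end{proof}

The next lemma supplies separated matrices.

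\begin{lem}\label{lem:sep}
Let $c\ge4$ be a power of $4$, let $y\ge1$ and $0\le s\le c$, and suppose that a $W((y-1)c+s,c)$ exists. Let $\Gamma$ be an $m\times m$ $\{0,1\}$-matrix whose top left $y\times y$ corner is zero, and whose $i$th row and $i$th column both have sum $x_i$. Let $f_1,\dots,f_{c+1}$ be integers with
\[
\sum_h f_h=cx_1+s,\qquad f_h\le x_1+1\ \ (h\le s),\qquad f_h\le x_1\ \ (h>s).
\]
Then there is a separated weighing matrix of weight $c$ with the following $mc+1$ class sizes: $f_1,\dots,f_{c+1}$; $c$ times $x_i+1$ for each $2\le i\le y$; and $c$ times $x_i$ for each $i>y$.
\end{lem}

\begin{proof}
Arrange the row classes in $m$ \emph{bundles}, the first having $c+1$ classes and the others having $c$ classes each. Do the same for the column classes. Put $o_h=x_1+1-f_h$ for $h\le s$, and $o_h=x_1-f_h$ for $h>s$. These numbers are nonnegative and their sum is $x_1$.

Our matrix is the direct sum of a $W((y-1)c+s,c)$, say $\Lambda_0$, and of a Hadamard matrix $H_{ij}$ of order $c$ for each $(i,j)$ with $\Gamma_{ij}=1$. Put the rows of $H_{ij}$ into distinct classes of row bundle $i$. For $i=1$ one class is left out each time, and we leave out the $h$th class $o_h$ times. Put one row of $\Lambda_0$ into each class of bundles $2,\dots,y$, and one into each of the first $s$ classes of bundle $1$. Distribute the columns in the same way, using column bundle $j$ for $H_{ij}$.

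The class sizes are as stated. A block whose classes lie in bundles $i$ and $j$ can meet only $\Lambda_0$ if $i,j\le y$, and only $H_{ij}$ otherwise. It meets that summand in at most one position.
\end{proof}

\begin{prop}\label{prop:111}
If $q\ge4$ is a power of $4$, then a $W\big((q+1)(q^2+q+1),q^3\big)$ exists.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:sep} with $c=q$, $y=2$, $s=q-1$ and $m=q+1$. The required $W(2q-1,q)$ is given by \eqref{2c}. Let $J-\Gamma$ be the adjacency matrix of the path $1,2,\dots,q+1$, with additional diagonal ones at $1$, $2$ and $q+1$. Then the $2\times2$ corner of $\Gamma$ is zero, $x_2=q-2$, and $x_i=q-1$ for $i\ne2$. Take all $f_h=q-1$. We obtain a separated matrix of weight $q$ with $\alpha=q^2+q+1$ classes, all of size $q-1$. Lemma \ref{lem:three} with $b=c=q$ gives a matrix of order $(q-1)\alpha+2\alpha$ and weight $q^3$.
\end{proof}

\subsection{All orders above a threshold}

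\begin{thm}\label{thm:all}
If $w$ is a power of $4$, then a $W(N,w)$ exists for every $N\ge w+10w^{2/3}$.
\end{thm}

\begin{proof}
The case $w=1$ is trivial, and even orders are covered by (G). For $4\le w\le256$ we have $\pi(w)\le10w^{2/3}$, so \eqref{sum} applies. Let $w\ge1024$. Then $w=b^2c$, where $b=uc$ with $u\in\{1,4,16\}$, and where $c\ge4$ and $b\ge16$ are powers of $4$. Put
\begin{gather*}
\kappa=b+\sqrt u-1,\qquad \alpha=\pi(bc)=(c+1)+\kappa c,\\
m_0=b+4+\max(u,4),\qquad N_0=\alpha+b(m_0c+1)+2 .
\end{gather*}
For $u=1,4,16$ the difference $N_0-w$ equals, respectively,
\[
9c^2+2c+3,\qquad 36c^2+6c+3,\qquad 336c^2+20c+3 .
\]
In each case this is at most $10u^{4/3}c^2=10w^{2/3}$. So it suffices to treat odd $N\ge N_0$. Such an $N$ can be written as
\begin{equation}\label{N}
N=\alpha+b(mc+1)+2e+2cg,\qquad m\ge m_0,\quad 1\le e\le c,\quad 0\le g<b/2 .
\end{equation}
We apply Lemma \ref{lem:sep} with this $m$ and with $y=4$.

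\emph{The first bundle.} Let $f_h=b+1$ for $h\le e$, and $f_h=b-1$ for $e<h\le c+1$. Then $\sum f_h=c(b+u-1)+2e-1$. If $e\le c/2$, take $x_1=b+u-1$ and $s=2e-1\ge e$. If $e>c/2$, take $x_1=b+u$ and $s=2e-1-c$. In both cases the conditions on the $f_h$ hold, $s$ is odd and $1\le s<c$. A $W(3c+s,c)$ exists by \eqref{sum}.

\emph{The other bundles.} Note that $g\le\kappa\le m-1$. Among bundles $2,\dots,m$, prescribe the class size $b+1$ for $g$ bundles, $b-1$ for $\kappa-g$ bundles, and $b$ for the rest. Let $x_i$ be the prescribed size minus one for $i=2,3,4$, and the prescribed size for $i>4$.

\emph{The matrix $\Gamma$.} We have $x_1,\dots,x_4\le b+u\le m-4$. Form a $4\times(m-4)$ $\{0,1\}$-matrix $T$ with these row sums by placing the ones in cyclically consecutive columns, each row starting where the previous row stopped. Its column sums $t_5,\dots,t_m$ are at most $4$ and differ by at most one. We take
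\[
\Gamma=\begin{bmatrix}0&T\\T^T&Z\end{bmatrix},
\]
where $Z$ must have row and column sums $z_i=x_i-t_i$ for $5\le i\le m$. Let $z^-$ and $z^+$ be the least and the greatest of the $z_i$. Then
\[
11\le b-5\le z^-\le z^+\le b+1,\qquad z^-\ge z^+-3,\qquad m-4\ge b+4\ge z^++3 .
\]
The inequality in (GR) is immediate for $k\le z^-$ and for $k\ge z^+$. For $k$ in between, its left side is at most $(z^+-1)z^+$. Its right side is at least $(m-4)z^-\ge(z^+)^2-9$, which is larger. So $Z$ exists.

We obtain a separated $W(L,c)$ with $mc+1$ classes, all of size at least $b-1$. Exactly $(c+1)+\kappa c=\alpha$ of the sizes are odd. Rounding them up to even numbers gives $L+\alpha=b(mc+1)+2e+2cg$. By \eqref{N} we have $L+2\alpha=N$, and Lemma \ref{lem:three} finishes the proof.
\end{proof}

\section{Real matrices with the Flag-Variety parameters}

We return to the parameters \eqref{par}. Recall that $N$ is the sum of $q^{\mathrm{inv}}$ over all words with $d_j$ letters $j$, where $\mathrm{inv}$ is the number of inversions \cite[\S1.7]{Sta}. Exactly one word has no inversions. Passing from it to the reversed word by exchanges of neighbouring letters, we meet every value $0,1,\dots,D$. Hence
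\begin{equation}\label{low}
N\equiv1\pmod q,\qquad N\ge1+q+\dots+q^D .
\end{equation}

\begin{thm}\label{thm:real}
Let $q$ be a prime power, and let $N$ and $w$ be given by \eqref{par}. Exclude the case in which $q$ is a power of $4$ and $\cP$ is $(1,3)$ or $(3,1)$. Then a real $W(N,w)$ exists if and only if one of the following holds:
\begin{itemize}
\item[(a)] $q$ is odd;
\item[(b)] $q$ is even, $w$ is a square and $d\ge3$.
\end{itemize}
\end{thm}

\begin{proof}
For odd $q$ apply Theorem \ref{thm:flag}. Let $q$ be even, so that $N$ is odd by \eqref{low}. If a $W(N,w)$ exists, then $w^N$ is the square of its determinant, so $w$ is a square. For $d=2$, two rows of a $W(q+1,q)$ would have exactly $q-1$ common nonzero positions. This number is odd, so the rows could not be orthogonal. Thus (b) is necessary.

Assume (b). Then $D\ge2$. If $D=2$, then $\cP$ is $(1,2)$ or $(2,1)$, and (P) applies. If $D=3$, then $q$ is a power of $4$, and the only type that has not been excluded is $(1,1,1)$. It is covered by Proposition \ref{prop:111}. If $D\ge4$, put $a=q^2$ and $b=q^{D-2}$. These are powers of $4$ with $4\le a\le b$, and $\sqrt b\le q^{D-3}$. By \eqref{low},
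\[
N\ge q^D+q^{D-1}+q^{D-2}+q^{D-3}+1\ge ab+b\sqrt a+\pi(b),
\]
so Proposition \ref{prop:two} applies.
\end{proof}

\begin{ex}
For $q=4$, the types $(1,1,1)$, $(2,2)$ and $(1,5)$ give real matrices $W(105,64)$, $W(357,256)$ and $W(1365,1024)$. The matrices of \cite{GD} with these parameters have cube roots of unity as entries.
\end{ex}

\begin{rem}
Two questions remain open here.
\begin{itemize}
\item[(a)] We do not know whether a $W(q^3+q^2+q+1,q^3)$ exists for $q=4^j$. The first case is $W(85,64)$. The order is $w+w^{2/3}+w^{1/3}+1$, so it misses the range of Theorem \ref{thm:all} only through the constant in front of $w^{2/3}$.
\item[(b)] For even $q$, the matrices of Theorem \ref{thm:real} are not claimed to have support $\cO$. Theorem \ref{thm:flag} shows that some types then carry no real flag matrix, while \cite{ADJP,EOS} show that others do. We have not determined exactly which types these are.
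\end{itemize}
\end{rem}

\end{document}
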